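\documentclass[aps]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\lap}{\Delta}
\newcommand{\ilap}{\Delta^{-1}}
\newcommand{\np}{\nabla^\perp}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calL}{{\mathcal L}}

\begin{document}

\title{Reduced two-dimensional fluid models of arbitrary accuracy\\ from an exact Dirac bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct Hamiltonian corrections of every order to the Charney-Hasegawa-Mima equation, starting from the ion fluid equations in a periodic slab. In variables built from optimal transport, the parent Poisson bracket splits exactly into a vorticity bracket and a canonical one. Dirac reduction with an arbitrary density closure then yields the vorticity bracket at finite amplitude. For every $N$ we obtain a model with this same bracket whose solutions approximate balanced solutions of the parent model with a relative error $O(\eps^N)$. The stream function is two derivatives smoother than the vorticity at every order, so that all the models are well posed. The results also apply to rotating shallow water in the quasi-geostrophic scaling.

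\bigskip

Key Words: reduced fluid models, Dirac bracket, optimal transport, slow manifold, error estimates
\end{abstract}

\maketitle

\section{Introduction}

The slow motion of a magnetized plasma, or of a rapidly rotating fluid, is often described by a single advected field. The standard example is the Charney-Hasegawa-Mima (CHM) equation~\cite{hase77}, which is the leading term of an expansion in the amplitude $\eps$ of the fluctuations. Much of its usefulness comes from two facts: it is Hamiltonian~\cite{morr98}, and its initial value problem is well posed. Either property can be lost when one goes to higher order. Truncating the equations of motion generally spoils the conservation laws, while truncating a variational principle may produce terms with too many derivatives.

Chandre, Tassi and Morrison~\cite{chan10} obtained the Hamiltonian structure of the CHM equation from that of the ion fluid by Dirac's method~\cite{dira50}. They imposed incompressibility and a relation between the density and the stream function, and found that the Dirac bracket is the vorticity bracket $\int q[F_q,G_q]$, whatever that relation is. Their computation concerns the leading order in $\eps$ and gives no estimate of the error. Subsequent applications of the method include incompressible fluids and magnetohydrodynamics~\cite{chan12} and the modified Hasegawa-Mima equation~\cite{chan14}.

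Higher orders have been studied mostly in geophysical fluid dynamics. Slaving expansions~\cite{warn95} reach any order and can be justified rigorously in related settings~\cite{tema07}, but already for the first shallow-water correction no conserved energy is known~\cite{du24}. Hamiltonian balanced models have been derived formally, by constraints or by near-identity transformations~\cite{salm88,holm96,mcin02,vann02,oliv06}, and a first-order semigeostrophic family is known to be globally well posed~\cite{cali13}. Gottwald and Oliver~\cite{gott14} justified the variational construction at all orders for a finite-dimensional analogue. The lack of such a proof for the fluid equations is pointed out, for the semigeostrophic case, in Ref.~\cite{drit17}. In plasma physics, Burby and collaborators have reduced Hamiltonian structures to formal slow manifolds and simplified them to all orders by Lie transforms~\cite{burb17,burb20,milo21,pint25}. Those works concern formal series.

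Here we extend the result of Ref.~\cite{chan10} in two steps. First we find a finite-amplitude form of its constraints for which the Dirac bracket is exactly the vorticity bracket, completed by an explicit term of rank two that accounts for the mean flow in a periodic box. Then we show that this bracket suffices at every order: corrections to the Hamiltonian alone give well-posed models with a proven error $O(\eps^N)$. To our knowledge, no earlier hierarchy for this system was shown to be Hamiltonian, well posed and of arbitrary accuracy.

Section~\ref{sec:ion} introduces the variables in which the parent bracket splits, and Sec.~\ref{sec:dirac} contains the Dirac reduction. The Hamiltonians are derived in Sec.~\ref{sec:ham}, beginning with the Euler and CHM equations and an explicit cubic correction. Well-posedness and the error estimate are proved in Sec.~\ref{sec:est}, at the end of which the main result is stated in full. Section~\ref{sec:concl} discusses its scope.

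\section{Ion fluid dynamics in transport variables}
\label{sec:ion}

We work on the torus $\mathbb R^2/(2\pi\mathbb Z)^2$, and $\int$ denotes the spatial average. Fields are smooth unless a Sobolev space $H^s$, with norm $\|\cdot\|_s$, is specified. We write $a^\perp=(-a_2,a_1)$, $a\times b=a^\perp\cdot b$, $\curl a=\partial_1a_2-\partial_2a_1$ and $[f,g]=\nabla f\times\nabla g$. The operator $\ilap$ is set to zero on constants.

With the ion mass, the charge and the magnetic field equal to one, the parent model is
\beq
\dot v+v\cdot\nabla v+v^\perp=-\nabla\big(\psi'(n)+\eps\lambda\big),\qquad \dot n+\dv(nv)=0,
\label{parent}
\eeq
with $n>0$ and $\int n=1$. Here $\lambda(x)$ is a given function of zero mean, and $\psi$ is smooth with $\psi(1)=\psi'(1)=0$ and $\psi''(1)=1$. Boltzmann electrons with background density $e^{-\eps\lambda}$ correspond to $\psi'=\log n$. Rotating shallow water over topography corresponds to $\psi'=n-1$. With $\Omega=1+\curl v$, the Hamiltonian and the Poisson bracket are~\cite{morr80,chan10}
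\begin{align}
H&=\int\Big(\tfrac12n|v|^2+\psi(n)+\eps\lambda n\Big),\\
\{F,G\}&=\int\Big(\nabla F_n\cdot G_v-F_v\cdot\nabla G_n+\frac{\Omega}{n}F_v\times G_v\Big).
\label{br}
\end{align}
A functional $G$ generates the variation
\beq
\delta n=-\dv(nV),\qquad \delta v=-\nabla f-\Omega V^\perp,\qquad (f,V)=(G_n,G_v/n),
\label{hamvar}
\eeq
which we call Hamiltonian. At a given state, every pair $(f,V)$ arises from some linear $G$.

We use the periodic version of Brenier's theorem, together with its regularity theory~\cite{bren91,cord99}: for each smooth $n>0$ with $\int n=1$ there is a unique smooth $\chi$ of zero mean such that
$$
I+\nabla\nabla\chi>0,\qquad n(x+\nabla\chi)\det(I+\nabla\nabla\chi)=1 .
$$
The map $T_0=x+\nabla\chi$ is a diffeomorphism of the torus that carries the uniform density to $n$. It depends smoothly on $n$, by the implicit function theorem for this elliptic equation. We define
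\begin{gather*}
P=-\dv(v\circ T_0),\qquad c=\Big(\int(\nabla T_0)\,v\circ T_0\Big)^{\perp},\\
T(x)=T_0(x+c),\qquad Q=\frac{\Omega}{n}\circ T .
\end{gather*}
The new variables are $Q$ and $z=(\chi,P,c)$. In terms of $w=v\circ T$ and the symmetric positive matrix $A=\nabla T$, they satisfy
\beq
Q=\curl(Aw)+\det A,\qquad \dv w=-P(x+c),\qquad \int Aw+c^\perp=0 .
\label{Qw}
\eeq
In particular $\int Q=1$ and $\int P=0$. Conversely, take any such $Q$ and $P$, any $c\in\mathbb R^2$, and any $\chi$ of zero mean with $I+\nabla\nabla\chi>0$. The first and third of Eqs.~(\ref{Qw}) give $Aw=\np\ilap(Q-\det A)-c^\perp+\nabla a$. The second prescribes $\dv(A^{-1}\nabla a)$ and thus determines $\nabla a$ uniquely. The change of variables is therefore a global bijection.

To transform the bracket, we first characterize the Hamiltonian variations. Consider any variation of $(n,v)$. Since $T$ carries the uniform density to $n$, the solutions $V$ of $\delta n=-\dv(nV)$ are
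$$
V=V'+V'',\qquad V'\circ T=\delta T,\qquad V''\circ T=Au,\qquad \dv u=0,
$$
where the last condition is equivalent to $\dv(nV'')=0$. The chain rule gives
$$
\delta(Aw)-\nabla(w\cdot\delta T)=A\big(\delta v+(\curl v)V'^\perp\big)\circ T .
$$
Together with $A(Au)^\perp=(\det A)u^\perp$, this yields
\beq
A\,(\delta v+\Omega V^\perp)\circ T=\delta(Aw)+A\,\delta T^\perp+Qu^\perp-\nabla(w\cdot\delta T).
\label{key}
\eeq
We have $\curl(A\,\delta T^\perp)=\delta\det A$. Also $\int A\,\delta T^\perp=\delta c^\perp$, because $T-x-c$ is the gradient of a periodic function. By Eqs.~(\ref{Qw}), the right-hand side of Eq.~(\ref{key}) has curl $\delta Q+u\cdot\nabla Q$ and mean $\int Qu^\perp$. Hence Eq.~(\ref{hamvar}) holds for some $f$ if and only if
\beq
\delta Q=-u\cdot\nabla Q,\qquad \int Qu=0 .
\label{adm}
\eeq
There is no restriction on $\delta z$. The divergence-free fields with $\int Qu=0$ are the fields
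$$
u[g]=-\np g+\int Q\np g ,
$$
and we define the operator $J$ by $Jg=-u[g]\cdot\nabla Q$.

Now let $\delta_1$ and $\delta_2$ be generated by $F$ and $G$. Using first $\dv(nV_i'')=0$ and then $\nabla f_i=-\delta_iv-\Omega V_i^\perp$, we get
\begin{align*}
\{F,G\}&=\int n\big(\nabla f_1\cdot V_2'-\nabla f_2\cdot V_1'+\Omega\,V_1\times V_2\big)\\
&=\int n\big(V_1'\cdot\delta_2v-V_2'\cdot\delta_1v-\Omega\,V_1'\times V_2'+\Omega\,V_1''\times V_2''\big).
\end{align*}
We change the integration variable by $T$ and insert $\delta_iw=(\delta_iv+V_i'\cdot\nabla v)\circ T$. This absorbs the part $\curl v$ of $\Omega$ in the third term and leaves
\begin{gather}
\{F,G\}=\int Q\,u_1\times u_2+\sigma(\delta_1,\delta_2),\label{twoform}\\
\sigma(\delta_1,\delta_2)=\int\big(\delta_1T\cdot\delta_2w-\delta_2T\cdot\delta_1w-\delta_1T\times\delta_2T\big).\label{sigma}
\end{gather}
The choice of a gradient map matters here, since it reduces the magnetic term $\int\delta_1T\times\delta_2T$ to $\delta_1c\times\delta_2c$. Consequently $\sigma=-d\Theta$, where
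\beq
\Theta(\delta)=\int w\cdot\delta T+\tfrac12\,c\times\delta c=\int P\,\delta\chi-\tfrac12\,c\times\delta c .
\label{Theta}
\eeq
The second expression follows from $\delta T=(\nabla\delta\chi)(x+c)+A\,\delta c$ and Eqs.~(\ref{Qw}). Thus $\sigma$ is a constant symplectic form in $z$. Explicitly, $\sigma(\delta_1,\delta_2)=\langle S^{-1}\delta_1z,\delta_2z\rangle$ with $SF_z=(F_P,-F_\chi,-F_c^\perp)$, functional derivatives being taken with zero mean.

On the other hand, Eq.~(\ref{adm}) and the chain rule give
$$
\{F,G\}=\delta_2F=\int Q\,u[F_Q]\times u_2+\langle F_z,\delta_2z\rangle .
$$
We compare this with Eq.~(\ref{twoform}), recalling that $\delta_2z$ and $u_2=u[g]$ are arbitrary. The choice $u_2=0$ gives $\delta_1z=SF_z$. The choice $\delta_2z=0$ gives $\int g\,(u_1-u[F_Q])\cdot\nabla Q=0$ for all $g$, that is, $\delta_1Q=JF_Q$. We conclude that, \emph{on the whole phase space, the bracket~(\ref{br}) is}
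\beq
\{F,G\}=\{F,G\}_0+\int(F_\chi G_P-F_PG_\chi)+F_c\times G_c,
\label{split}
\eeq
\emph{where}
\beq
\{F,G\}_0=\int F_QJG_Q=\int Q[F_Q,G_Q]-\Big(\int Q\nabla F_Q\Big)\times\Big(\int Q\nabla G_Q\Big).
\label{vort}
\eeq

We refer to Eq.~(\ref{vort}) as the vorticity bracket. It satisfies the Jacobi identity, being the parent bracket restricted to functionals of $Q$, and every $\int\mathcal C(Q)$ is a Casimir invariant. Its last term describes a spatially uniform drift, and vanishes if $F$ or $G$ is invariant under translations of $Q$. It does not appear in Ref.~\cite{chan10}, where the velocity has no uniform component.

Equation~(\ref{split}) is a global and explicit instance of Weinstein's splitting~\cite{wein83}. The geometric idea behind it is that a section of a principal bundle splits the reduced cotangent bundle~\cite{mont84}. We have applied it, with a magnetic term, to the bundle of diffeomorphisms over densities reviewed in Ref.~\cite{khes21}. For earlier Hamiltonian separations of vortices and waves, see Refs.~\cite{zeit92,nore97}.

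\section{Dirac brackets}
\label{sec:dirac}

For constraints $\Phi=0$ with an invertible operator $C=\{\Phi,\Phi\}$, the Dirac bracket is
$$
\{F,G\}_*=\{F,G\}-\{F,\Phi\}\,C^{-1}\{\Phi,G\}.
$$
We take $\Phi=z-Z(Q)$. From now on $D$ denotes the Fr\'echet derivative with respect to the vorticity variable, and $\dagger$ the adjoint. Equation~(\ref{split}) gives $C=S+DZ\,J\,DZ^\dagger$. Let
$$
b=DZ^\dagger S^{-1}DZ
$$
be the operator that represents the restriction of $\sigma$ to the constraint surface. If $1+bJ$ is invertible, multiplication by $C$ on either side shows that
$$
C^{-1}=S^{-1}-S^{-1}DZ\,J(1+bJ)^{-1}DZ^\dagger S^{-1},
$$
and hence $DZ^\dagger C^{-1}DZ=(1+bJ)^{-1}b$. The constraints are Casimir invariants of the Dirac bracket, so it is enough to consider functionals of $Q$. For these, $\{\Phi,G\}=-DZ\,JG_Q$, and
\beq
\{F,G\}_*=\int F_Q\big(J-J(1+bJ)^{-1}bJ\big)G_Q=\int F_Q\,J(1+bJ)^{-1}G_Q .
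\label{dirac}
\eeq
This coincides with the vorticity bracket if and only if $JbJ=0$.

In particular, consider the constraints
\beq
P=0,\qquad c=0,\qquad \chi=\mathcal X(Q),
\label{constr}
\eeq
where the closure $\mathcal X$ may be nonlinear and nonlocal. We only require that $D\mathcal X$ and its adjoint act on smooth functions, and that $I+\nabla\nabla\mathcal X(Q)>0$. The form~(\ref{Theta}) vanishes on this surface, so $b=0$. \emph{For every such closure, $C$ is invertible and the Dirac bracket is exactly the vorticity bracket~(\ref{vort}).}

Near rest, with $n=1+\eps n_1$ and $v=\eps v_1$, we have to first order
$$
P=-\eps\dv v_1,\qquad \lap\chi=-\eps n_1,\qquad Q=1+\eps(\curl v_1-n_1).
$$
Equations~(\ref{constr}) then reduce to the constraints of Ref.~\cite{chan10}, with the density written in terms of the generalized vorticity. The independence of the closure observed there is thus the leading order of an exact property.

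\section{Hamiltonians}
\label{sec:ham}

We rescale by setting $Q=1+\eps q$, $T=x+\eps\xi$ and $\tau=\eps t$, and by replacing $(z,w,u)$ with $\eps(z,w,u)$. Then $\int q=0$, $A=I+\eps\nabla\xi$ and $H=\eps^2\mathcal H$, where
\beq
\mathcal H=\int\Big(\tfrac12|w|^2+\eps^{-2}(\det A)\,\psi(1/\det A)+\eps^{-1}\lambda(x+\eps\xi)\Big).
\label{Hs}
\eeq
By Eq.~(\ref{split}), the parent model reads
\beq
\partial_\tau q=J\mathcal H_q,\qquad \eps\,\partial_\tau z=S\mathcal H_z,
\label{hs}
\eeq
where from now on
\beq
Jg=-u[g]\cdot\nabla q,\qquad u[g]=-\np g+\eps\int q\np g .
\label{Js}
\eeq
When $P=0$ and $c=0$, we have $\int w=\int Aw=0$, so $w=\np\zeta$ for some periodic $\zeta$. The first of Eqs.~(\ref{Qw}) becomes
\beq
q=\lap\zeta+\lap\chi+\eps M(\chi,\zeta)+\tfrac{\eps}{2}M(\chi,\chi),
\label{inv}
\eeq
with $M(f,g)=\lap f\,\lap g-\nabla\nabla f:\nabla\nabla g$. Integration by parts shows that $\int f_1M(f_2,f_3)$ is symmetric in its three arguments.

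\subsection{2D Euler equation}

The closure $\chi=0$ means $n=1$. It gives $q=\lap\zeta$ and $\mathcal H=\frac12\int|\nabla\zeta|^2$. This Hamiltonian is invariant under translations, so the drift vanishes and the reduced equation is $\partial_\tau q+[\zeta,q]=0$, for any value of $\eps$.

\subsection{Charney-Hasegawa-Mima equation and its first correction}
\label{sec:chm}

At $\eps=0$, the Hamiltonian~(\ref{Hs}) is
$$
\mathcal H_0=\frac12\int\Big(|\nabla\ilap(q-\lap\chi)|^2+|\nabla\ilap P|^2+|c|^2+(\lap\chi)^2-2\lambda\lap\chi\Big).
$$
For fixed $q$ its minimum is attained at the point $z_0(q)$ given by
\beq
P=0,\qquad c=0,\qquad \chi=\ilap(\lambda-\phi),\qquad\text{where}\quad q=\lap\phi-\phi+\lambda .
\label{z0}
\eeq
These constraints are of the form~(\ref{constr}). We insert them in Eq.~(\ref{Hs}) and expand. By Eq.~(\ref{inv}), the kinetic energy has the first-order term $\int\phi\,\big(M(\chi,\phi)+\frac12M(\chi,\chi)\big)$. For the internal energy we use $\det A=1+\eps\lap\chi+\frac12\eps^2M(\chi,\chi)$ and
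$$
(1+y)\,\psi\Big(\frac1{1+y}\Big)=\frac{y^2}{2}-\frac{3+\gamma}{6}\,y^3+O(y^4),\qquad \gamma=\psi'''(1).
$$
The result is $\mathcal H(q,z_0(q))=K_0+\eps K_1+O(\eps^2)$, with
\begin{align}
K_0&=\frac12\int\big(|\nabla\phi|^2+\phi^2-\lambda^2\big),\label{K0}\\
K_1&=\int\Big(\chi M(\phi,\phi)+\frac{3+\gamma}{6}(\phi-\lambda)^3+\frac{\lambda}{2}M(\chi,\chi)+\frac12\nabla\chi\cdot(\nabla\nabla\lambda)\nabla\chi\Big).\label{K1}
\end{align}
Up to a constant, $K_0$ is the CHM energy, and $\delta K_0/\delta q=-\phi$. For $\lambda=0$, the equation generated by $K_0+\eps K_1$ is
\begin{gather*}
\partial_\tau q+[\phi+\eps\phi^+,q]=0,\\
(\lap-1)\phi^+=2M(\ilap\phi,\phi)+\ilap M(\phi,\phi)-\frac{3+\gamma}{2}\,\phi^2 ,
\end{gather*}
with $\gamma=-1$ for Boltzmann electrons and $\gamma=0$ for shallow water. We shall see that its error is $O(\eps^2)$.

\subsection{General setting}
\label{sec:gen}

For higher accuracy we take the formal slow manifold as the constraint surface, and then remove the operator $b$ from the bracket~(\ref{dirac}) by a change of $q$.

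In this subsection all quantities are formal power series in $\eps$. The identities of Secs.~\ref{sec:ion} and~\ref{sec:dirac} hold for such series, since they can be applied to truncations of any order and expanded. The coefficients belong to the algebra $\calP$ of polynomial expressions generated from $1$, $q$ and $\lambda$ by real linear combinations, products, and the operators
\beq
\partial_1,\qquad\partial_2,\qquad\ilap,\qquad(1-\lap)^{-1}.
\label{ops}
\eeq
Averages are included, because $\int f=f-\lap\ilap f$. If $f$ and $g$ are in $\calP$, so are $Df\,g$, $Df^\dagger g$ and $f(g)$, with a projection onto zero mean understood where needed.

We apply Sec.~\ref{sec:ion} to the actual motion, for which $V=v$. The relation $V\circ T=\delta T+Au$, the momentum equation, and Eqs.~(\ref{Qw}) and~(\ref{adm}) become
\begin{gather}
w=u+\eps(\partial_\tau+u\cdot\nabla)\xi,\label{e1}\\
A\big(\eps(\partial_\tau+u\cdot\nabla)w+w^\perp\big)+\nabla p=0,\label{e2}\\
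q=\curl(Aw)+\dv\xi+\eps\det\nabla\xi,\label{e3}\\
\int(Aw+\xi^\perp)=0,\qquad\int(1+\eps q)u=0,\qquad\curl\xi=\dv u=0,\label{e4}
\end{gather}
together with $\partial_\tau q=-u\cdot\nabla q$. Here
$$
p=\eps^{-1}\psi'(1/\det A)+\lambda(x+\eps\xi)=\lambda-\dv\xi+O(\eps).
$$
Following the slaving method~\cite{warn95}, we look for $\xi$, $w$ and $u$ as functions of $q$, and interpret $\partial_\tau f$ as $Df\,X$ with $X=-u\cdot\nabla q$.

Only the divergence of Eq.~(\ref{e2}) has to be imposed. Indeed, given the other equations, the identity~(\ref{key}) shows that the left-hand side of Eq.~(\ref{e2}) has curl $\eps(\partial_\tau q+u\cdot\nabla q)=0$ and mean $\int(1+\eps q)u^\perp=0$. At order $\eps^j$ we therefore have to solve
\begin{gather*}
w_j-u_j=r_1,\qquad \curl w_j+\lap\dv\xi_j=\dv r_2,\qquad \curl w_j+\dv\xi_j=r_3,\\
\int(w_j+\xi_j^\perp)=r_4,\qquad\int u_j=r_5,
\end{gather*}
where the $r_i$ involve only $q$, $\lambda$ and coefficients of lower order, and $\int r_3=0$. The unique solution with $\curl\xi_j=\dv u_j=0$ is
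\beq
\begin{aligned}
y_j&=(1-\lap)^{-1}(r_3-\dv r_2), &\qquad u_j&=\np\ilap(r_3-y_j-\curl r_1)+r_5,\\
w_j&=u_j+r_1, & \xi_j&=\nabla\ilap y_j+\Big(\int w_j-r_4\Big)^\perp .
\end{aligned}
\label{rec}
\eeq
For $j=0$ the only nonzero data are $r_2=\nabla\lambda$ and $r_3=q$. They give $w_0=u_0=\np\phi$ and $\xi_0=\nabla\ilap(\lambda-\phi)$, which is the state~(\ref{z0}).

This defines a formally invariant graph $z=Z(q)$. Let $h(q)=\mathcal H(q,Z(q))$. On the graph, Eqs.~(\ref{hs}) give $X=J\mathcal H_q$ and $\mathcal H_z=\eps S^{-1}DZ\,X$. Therefore
\beq
X=J(h_q-bX),\qquad b=\eps\,DZ^\dagger S^{-1}DZ ,
\label{slow}
\eeq
which is the Hamiltonian vector field of $h$ for the bracket~(\ref{dirac}). Equations~(\ref{sigma}) and~(\ref{Theta}) express $b$ through $\xi$ and $w$:
\begin{gather}
bY=\eps\,Dw^\dagger(D\xi\,Y)-\eps\,D\xi^\dagger\big(Dw\,Y+(D\xi\,Y)^\perp\big),\label{b}\\
b=D\theta-D\theta^\dagger,\qquad \theta=-\eps\,D\xi^\dagger\Big(w+\tfrac12\int\xi^\perp\Big).\label{theta}
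\end{gather}
Since $w_0$ is orthogonal to gradients and constants, and $\int\xi_0=0$, we have $\theta=O(\eps^2)$.

To remove $b$ we use Moser's deformation argument~\cite{mose65} in its Poisson form~\cite{alek07}. It plays the role of the Lie transforms of Refs.~\cite{burb17,milo21}. We regard $\theta$ as a one-form on the space of fields $q$ and put $\beta=d\theta$, so that $i_Y\beta=bY$. For $0\le r\le1$ we define $Y$, $\tilde h$ and $\tilde X$ by
\begin{gather}
Y=Jf,\qquad f=-\theta-r\,bY,\label{m1}\\
\partial_r\tilde h+D\tilde h\,Y=0,\qquad \tilde h|_{r=1}=h,\label{m2}\\
\tilde X=Ja,\qquad a=\tilde h_q-r\,b\tilde X.\label{m3}
\end{gather}
Because $\theta$ and $b$ are $O(\eps^2)$, these equations are solved uniquely order by order, with coefficients that are polynomial in $r$. By Eq.~(\ref{slow}), $\tilde X=X$ at $r=1$.

The Lie derivative $\calL$ on the space of fields satisfies
$$
\calL_{Jf}(Ja)=J\big(\calL_{Jf}\,a-i_{Ja}\,df\big).
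$$
When $f$ and $a$ do not depend on $q$, this is the Jacobi identity for the bracket~(\ref{vort}). In general both sides acquire the same additional term $J(Da\,Jf-Df\,Ja)$. Let $E=\partial_r\tilde X+\calL_Y\tilde X$. From Eq.~(\ref{m1}) we have $df=-\beta-r\calL_Y\beta$, and so
\begin{align*}
E&=J\big(\partial_ra+\calL_Ya+i_{\tilde X}\beta+r\,i_{\tilde X}\calL_Y\beta\big)\\
&=J\big(d(\partial_r\tilde h+D\tilde h\,Y)-r\,i_{\partial_r\tilde X}\beta-r\,\calL_Yi_{\tilde X}\beta+r\,i_{\tilde X}\calL_Y\beta\big)=-r\,JbE .
\end{align*}
As $b=O(\eps^2)$, it follows that $E=0$. The formal flow of $Y$ thus transports $\tilde X$ from $r=0$ to $r=1$. Denoting this flow map by $\Psi$, we obtain
\beq
D\Psi\;JK_q=X\circ\Psi,\qquad K=\tilde h|_{r=0}=h\circ\Psi=\sum_{j\ge0}\eps^jK_j .
\label{conj}
\eeq
The first two coefficients are those of Eqs.~(\ref{K0}) and~(\ref{K1}). Indeed $\Psi(q)=q+O(\eps^2)$, and the term of order $\eps$ in $Z$ does not contribute to $h$ at order $\eps$, since $z_0$ is a critical point of $\mathcal H_0$.

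The physical fields $U=\eps^{-1}(n-1,v)$ are recovered by expanding $\big(\eps^{-1}(1/\det A-1),w\big)\circ T^{-1}$ and substituting $\Psi(q)$ for $q$. This gives a series $R(q)=\sum\eps^jR_j(q)$ with coefficients in $\calP$ and $R_0=(\phi-\lambda,\np\phi)$. By construction, $R$ maps the vector field $JK_q$ to that of the parent model, to all orders. The reduced model of order $N\ge1$ and its reconstruction map are
\beq
\partial_\tau q=JK^{[N]}_q,\qquad K^{[N]}=\sum_{j=0}^{N-1}\eps^jK_j,\qquad R^{[N]}=\sum_{j=0}^{N}\eps^jR_j .
\label{model}
\eeq
The bracket is not truncated, so each model is exactly Hamiltonian.

\section{Regularity and accuracy}
\label{sec:est}

\subsection{Counting derivatives}

Each step in Eq.~(\ref{m2}) differentiates along a transport vector field, and appears to cost one derivative. We now show that these losses cancel.

For $f\in\calP$ and a smooth real function $\eta$, let $f''_\eta$ be the Hessian of $\int\eta f$ with respect to $q$, at fixed $\eta$. For smooth $q$ and $\lambda$, both $Df$ and $f''_\eta$ are sums of compositions of the operators~(\ref{ops}) and of multiplications by smooth real functions. They are therefore classical pseudo-differential operators of integer order. Each term of their symbol expansions is a rational function of $ik$ with real coefficients, because this is true for the generators and is preserved by the composition formula. (This is the real version of the odd class of Ref.~\cite{kont95}.) In particular, the term of degree $-1$ is purely imaginary. But $f''_\eta$ is self-adjoint, so its principal symbol is real. Hence
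\beq
\text{if $f''_\eta$ has order at most $-1$, then it has order at most $-2$.}
\label{parity}
\eeq

Let $\calP_m$ be the set of $f\in\calP$ such that, for all smooth $q$, $\lambda$ and $\eta$, the operator $Df$ has order at most $m$ and $f''_\eta$ has order at most $-2$. Vectors are treated componentwise, and $\calP_{-\infty}=\bigcap_m\calP_m$. We have $q\in\calP_0$ and $1,\lambda\in\calP_{-\infty}$. Differentiation with respect to $q$ in a fixed smooth direction preserves $\calP_m$, since the derivative of a polynomial is a linear combination of its translates. The following four rules hold.

(i) A spatial derivative maps $\calP_m$ to $\calP_{m+1}$, the two inverse operators in~(\ref{ops}) map it to $\calP_{m-2}$, and the average maps it to $\calP_{-\infty}$. In the Hessian these operations only change $\eta$.

(ii) If $f\in\calP_l$, $g\in\calP_m$ and $l+m\le-1$, then $fg\in\calP_{\max(l,m)}$. The bound on $D(fg)$ is clear, and~(\ref{parity}) applies to
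$$
(fg)''_\eta=f''_{\eta g}+g''_{\eta f}+Df^\dagger\eta\,Dg+Dg^\dagger\eta\,Df .
$$

(iii) If $f\in\calP_m$ and $Y\in\calP_1$, then $Df\,Y\in\calP_{m+1}$. The linearization is $D^2f(Y,\cdot)+Df\,DY$, of order at most $m+1$. The Hessian is
$$
(Df\,Y)''_\eta=(Df''_\eta)Y+f''_\eta\,DY+DY^\dagger f''_\eta+Y''_{Df^\dagger\eta},
$$
where the first term is the derivative of $f''_\eta$ in the direction $Y$. It has order at most $-1$, and~(\ref{parity}) applies again.

(iv) If $f\in\calP_l$, $g\in\calP_m$ and $l+m\le-2$, then $Df^\dagger g\in\calP_{-2}$. The linearization is $f''_g+Df^\dagger Dg$. For the Hessian we write $\int\eta\,Df^\dagger g=\int g\,(Df\,\eta)$ and use rule~(ii), with $Df\,\eta\in\calP_l$.

We first apply these rules to the slow manifold, and claim that
$$
\xi_j\in\calP_{-2},\qquad u_j,w_j\in\calP_{-1},\qquad X_j\in\calP_1 .
$$
Suppose that this holds below order $j$. By rule~(iii), the known coefficients of $\partial_\tau\xi$ lie in $\calP_{-1}$ and those of $\partial_\tau w$ in $\calP_0$. By rule~(ii), the same is true of $u\cdot\nabla\xi$ and $u\cdot\nabla w$, respectively. Rule~(ii) also shows that $\calP_{-1}$ is an algebra and that multiplication by its elements preserves $\calP_0$. In particular, the known terms of $p$, $Aw$ and $\det\nabla\xi$ lie in $\calP_{-1}$. It follows that $r_1\in\calP_{-1}$, that $r_2,r_3\in\calP_0$, and that $r_4,r_5\in\calP_{-\infty}$. Equations~(\ref{rec}) give $y_j\in\calP_{-1}$, and then the claim for $u_j$, $w_j$ and $\xi_j$. Finally $X_j=-\dv(qu_j)\in\calP_1$.

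We turn to the deformation. By rule~(iv), the coefficients of $\theta$ lie in $\calP_{-2}$. If $f$ has coefficients in $\calP_{-2}$, then $u[f]$ has coefficients in $\calP_{-1}$ and $Jf=-\dv(q\,u[f])$ in $\calP_1$. If $Y$ has coefficients in $\calP_1$, then rules~(iii) and~(iv), applied to Eq.~(\ref{b}), place those of $bY$ in $\calP_{-2}$. By induction in Eq.~(\ref{m1}), all the coefficients of $Y$ belong to $\calP_1$. The coefficients of $h$ are averages of elements of $\calP_{-1}$, by Eq.~(\ref{Hs}), so they lie in $\calP_{-\infty}$. Rule~(iii) and Eq.~(\ref{m2}) give the same property for $\tilde h$. Rule~(iv) with $g=1$ now yields
\beq
\frac{\delta K_j}{\delta q}\in\calP_{-2}\qquad\text{for every }j.
\label{order}
\eeq

It remains to convert this into a nonlinear estimate. Let $f\in\calP_m$. By scaling, its homogeneous components in $q$ and $\lambda$ are also in $\calP_m$. Those that do not involve $q$ are smooth functions. Each of the others is a multilinear Fourier multiplier. Its symbol $\mu(k_1,\dots,k_d)$ can be taken symmetric in the wave vectors of the factors $q$, one of which is $k_1$. This symbol is a finite sum of polynomials multiplied by factors $|k_I|^{-2}$ (zero when $k_I=0$) and $(1+|k_I|^2)^{-1}$, where $k_I=\sum_{i\in I}k_i$.

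Let $\kappa=1+\sum_{i\ge2}|k_i|$. For $|k_1|\ge2\kappa$, we bring the factors that contain $k_1$ to a common denominator, of degree $2\nu$ in $k_1$. This denominator is at least $(|k_1|/2)^{2\nu}$. The numerator is a polynomial in $k_1$ whose coefficients are $O(\kappa^L)$ for some fixed $L$. By polarization, the operator obtained by fixing the other arguments to be plane waves has order at most $m$. Thus $\mu=O(|k_1|^m)$ for each fixed $k_2,\dots,k_d$, which forces the numerator to have degree at most $2\nu+m$. We obtain the uniform bound
$$
|\mu|\le C(1+|k_1|)^m\kappa^L .
$$
After increasing $L$ it also holds for $|k_1|<2\kappa$, since $\mu$ is polynomially bounded.

We split the Fourier sum according to which wave vector is largest, and apply Young's inequality with that factor in $\ell^2$ and the others in $\ell^1$. If the largest wave vector belongs to a factor $q$, we may call it $k_1$, and for $s\ge m$ we have $(1+|\sum k_i|)^{s-m}|\mu|\le C(1+|k_1|)^s\kappa^L$. If it belongs to a factor $\lambda$, all weights are absorbed by the smoothness of $\lambda$. The multilinear form is therefore bounded in $H^{s-m}$ by $C_s\sum_i\|q_i\|_s\prod_{l\ne i}\|q_l\|_{s_0}$ for all $s\ge s_0$, with $s_0=\max(L+2,m)$. Hence $f:H^s\to H^{s-m}$ is Lipschitz on bounded sets, and
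\beq
\|f(q)\|_{s-m}\le C_s(\|q\|_{s_0})\,(1+\|q\|_s).
\label{tame}
\eeq

\subsection{Existence of solutions}

The model~(\ref{model}) has the form $\partial_\tau q+u\cdot\nabla q=0$, with the divergence-free velocity $u=u[K_q^{[N]}]$. By Eqs.~(\ref{order}) and~(\ref{tame}), there is an integer $s_N\ge4$ such that $q\mapsto u$ is Lipschitz from bounded sets of $H^s$ to $H^{s+1}$ for all $s\ge s_N-1$, uniformly for $\eps\le1$. The usual theory of the two-dimensional Euler equation~\cite{majd02} then applies. For integer $s\ge s_N$, the transport estimate is
\beq
\frac{d}{d\tau}\|q\|_s\le C\big(\|\nabla u\|_{L^\infty}\|q\|_s+\|u\|_{s+1}\|q\|_{L^\infty}\big).
\label{transp}
\eeq
The iteration in which $u$ is computed from the previous iterate is bounded in $H^s$ and contracts in $H^{s-1}$ on a short interval. This gives local well-posedness. By Eqs.~(\ref{tame}) and~(\ref{transp}), a bound on $\|q\|_{s_N}$ propagates all higher norms.

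For the CHM equation, $\|q\|_{L^\infty}$ is conserved and $\|\nabla u\|_{L^\infty}\le C\log(2+\|q\|_s)$, so Eq.~(\ref{transp}) gives a global solution $q^0$. Let $q$ and $q^0$ have the same smooth initial value, and fix $\tau_*>0$. The two velocity maps differ by $O(\eps)$ on bounded sets. As long as $\tau\le\tau_*$ and $\|q-q^0\|_{s_N}\le1$, the equation for the difference gives
$$
\frac{d}{d\tau}\|q-q^0\|_{s_N}\le C\big(\|q-q^0\|_{s_N}+\eps\big).
$$
For small $\eps$, the solution $q$ therefore exists on $[0,\tau_*]$ and is bounded there in every $H^s$, uniformly in $\eps$.

Global existence can be obtained at no cost in accuracy. Let $\Pi$ be the projection onto the modes $|k|\le1/\eps$, and replace $K^{[N]}$ by
\beq
K_0(q)+\sum_{j=1}^{N-1}\eps^jK_j(\Pi q).
\label{filter}
\eeq
Since $\Pi$ has norm one in each $H^s$, the uniform estimates above are unchanged. On bounded sets of smooth functions, the vector field changes by $O(\eps^l)$ for every $l$. For fixed $\eps$, the difference $u-\np\phi$ is now bounded in every $H^s$ in terms of the conserved $L^2$ norm of $q$. The logarithmic argument thus applies, and all solutions are global.

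\subsection{Comparison with the parent model}

Write $U=(\rho,\hat v)$, with $n=1+\eps\rho$ and $v=\eps\hat v$. Equations~(\ref{parent}) take the form
\beq
\partial_\tau U+\frac1\eps\Big(B^i(\eps U)\partial_iU+(0,\hat v^\perp+\nabla\lambda)\Big)=0,
\label{hyp}
\eeq
where
$$
B^i(\eps U)\partial_iU=\big(v\cdot\nabla\rho+n\dv\hat v,\;v\cdot\nabla\hat v+\psi''(n)\nabla\rho\big).
$$
We insert $U^a=R^{[N]}(q(\tau))$ and expand in $\eps$ at fixed $q$. The coefficients of $\eps^{-1},\dots,\eps^{N-1}$ involve only $R_0,\dots,R_N$ and $K_0,\dots,K_{N-1}$, so they vanish by the construction of Sec.~\ref{sec:gen}. Since $q$ is uniformly bounded in all Sobolev norms, the residual is $O(\eps^N)$ in every $H^s$ on $[0,\tau_*]$. This also holds for the Hamiltonian~(\ref{filter}).

We conclude with the energy method of Klainerman and Majda~\cite{klai81}. For a solution $U$ of Eq.~(\ref{hyp}), the difference $W=U-U^a=(W_\rho,W_v)$ satisfies
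$$
\partial_\tau W+\frac1\eps\Big(B^i(\eps U)\partial_iW+(0,W_v^\perp)\Big)=\frac{B^i(\eps U^a)-B^i(\eps U)}{\eps}\,\partial_iU^a+O(\eps^N).
$$
Let $s\ge3$ be an integer and suppose $\|W\|_s\le1$. The right-hand side is then bounded in $H^s$ by $C(\|W\|_s+\eps^N)$. For small $\eps$, the matrix $\Sigma=\operatorname{diag}(\psi''(n),n,n)$ is close to the identity, and the matrices $\Sigma B^i$ are symmetric. We apply $\partial^\alpha$ with $|\alpha|\le s$, multiply by $\Sigma\,\partial^\alpha W$ and integrate. The magnetic term vanishes pointwise. Every derivative that falls on $B^i(\eps U)$ or $\Sigma$ brings a factor $\eps$, which cancels $1/\eps$. Moreover $\partial_\tau\Sigma$ is bounded, because $\partial_\tau n=-\dv(n\hat v)$. The norm defined by $\mathcal E^2=\sum_\alpha\int\partial^\alpha W\cdot\Sigma\,\partial^\alpha W$ is uniformly equivalent to $\|W\|_s$, and therefore obeys
$$
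\frac{d\mathcal E}{d\tau}\le C(\mathcal E+\eps^N),
$$
with $C$ independent of $\eps$. If $\|W(0)\|_s=O(\eps^N)$, Gronwall's inequality keeps $\|W\|_s$ of this size. The assumption $\|W\|_s\le1$ is then never violated, and the local solution $U$ continues up to $\tau_*$. We have proved the following result.

\medskip

\emph{For every $N\ge1$, the model~(\ref{model}) is Hamiltonian for the vorticity bracket, and conserves $K^{[N]}$ and all the integrals $\int\mathcal C(q)$. For integer $s\ge s_N$, its stream function $-K_q^{[N]}$ is in $H^{s+2}$ whenever $q$ is in $H^s$, and the model is locally well posed in $H^s$.}

\emph{Given a smooth $q(0)$ of zero mean, a time $\tau_*>0$, an integer $s\ge3$ and a constant $C_0$, there are $\eps_0>0$ and $C$ with the following property. If $0<\eps\le\eps_0$ and $\|U(0)-R^{[N]}(q(0))\|_s\le C_0\eps^N$, then the solutions of the reduced and parent models both exist for $0\le t\le\tau_*/\eps$, and}
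\beq
\sup_{0\le\tau\le\tau_*}\big\|U(\tau)-R^{[N]}(q(\tau))\big\|_s\le C\eps^N .
\eeq
\emph{The same statements hold with the Hamiltonian~(\ref{filter}), for which the reduced model is globally well posed.}

\section{Conclusions}
\label{sec:concl}

When the potential vorticity is pulled back by the optimal transport map of the density, it decouples from the wave variables in the Poisson bracket of the ion fluid. This makes the Dirac reduction exact and accounts for the independence of the closure found at leading order in Ref.~\cite{chan10}. It also allows all corrections to the CHM equation to be placed in the Hamiltonian. The Hessians of these corrections are real and self-adjoint, which compensates for the derivative lost at each step of the expansion. Every truncation therefore keeps the Casimir invariants of the CHM equation and the gain of two derivatives in its inversion relation.

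The error estimate concerns smooth balanced data on any fixed interval of the slow time. We do not claim that the series converges, and $s_N$ and the constants may grow with $N$. The background $\lambda$ must be periodic, which excludes a uniform density gradient. Boundaries and the semigeostrophic scaling would require additional arguments.

\end{document}
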